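# Shortest Paths in Arrangements of Segments in Subquadratic Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the single-source shortest-path problem in an arrangement of $n$ line segments in the plane. A path must stay on the segments, may turn wherever two of them meet, and is measured by its Euclidean length. Constructing the arrangement solves the problem in $O(n^2)$ time. Eppstein and Hart [WADS'97] obtained $O(n^{3/2}\log n)$ time for vertical and horizontal segments, but to our knowledge no strongly subquadratic bound was known for arbitrary directions. We give an exact algorithm for arbitrary segments that runs in $\tilde O(n^{11/6})$ expected time. Its main ingredient is a distance oracle for $k$ lines crossing a convex polygon. After $\tilde O(k^{5/3})$ preprocessing time, the oracle returns the distance between two boundary vertices in $\tilde O(k^{2/3})$ time.

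## 1 Introduction

Given a set $S$ of $n$ segments in the plane, its *arrangement* $\mathcal A(S)$ is the plane graph obtained by cutting the segments at their intersection points. Each edge is weighted by its Euclidean length. This graph models a network of straight roads with a junction at every crossing.

We consider the *single-source shortest-path* (SSSP) problem in $\mathcal A(S)$. We are given $O(n)$ points on the segments, called *sites*, which include all the endpoints and a source $s$. The goal is to compute the distance from $s$ to every site. The arrangement may have $\Theta(n^2)$ vertices, although the input, the output and any one shortest path have size $O(n)$. It is therefore natural to ask whether the problem can be solved without visiting most of the crossings. We show that it can.

**Organization.** Section 1.1 reviews earlier work and states our results, and Section 1.2 fixes notation. Section 2 gives the main algorithm. It relies on a two-point algorithm for lines, which is developed in Section 3. Appendix A deals with degenerate inputs.

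### 1.1 Related Work and Our Contributions

If the segments have $\chi$ crossings, one can build the arrangement [2] and search it as a planar graph [12] in $O(n\log n+\chi)$ time. Eppstein, Goodrich and Strash [7] reduced this to linear expected time for connected drawings with sufficiently few crossings. Both methods take at least quadratic time on dense arrangements. Eppstein and Hart [8] broke this barrier for vertical and horizontal segments.

Most other work concerns one pair of points in an arrangement of full lines, a question usually attributed to van Kreveld. Approximation algorithms were given by Bose et al. [1] and Likhtarov [15]. Exact algorithms were given for lines with $c$ orientations, in $O(n+c^2)$ time [9], and for two pencils of lines, in linear time [11, 14].

We solve the problem for arbitrary segments in $\tilde O(n^{11/6})$ expected time (Table 1). We do not know whether this exponent is optimal.

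| Segments | Source | Time | Rand./Det. |
|---|---|---|---|
| Vertical and horizontal | [8] | $O(n^{3/2}\log n)$ | Deterministic |
| Arbitrary | [2, 12] | $O(n^2)$ | Deterministic |
| Arbitrary | **Theorem 8** | $\tilde O(n^{11/6})$ | Las Vegas |

*Table 1: Worst-case bounds for exact shortest paths in arrangements of segments.*

We cover most of the arrangement by convex cells in which the segments behave like full lines. We then run the version of Dijkstra's algorithm due to Fakcharoenphol and Rao [10], which reads only a near-linear number of boundary-to-boundary distances in each cell. The main task is to answer each such query in sublinear time. For this we show that every turn of a shortest path is witnessed by a circle that no line separating its two ends cuts. Long zigzags therefore follow a medial axis, which many queries can share.

Several tools are borrowed. The cells come from a lazy randomized construction [3, 4], and the bisection in Lemma 6 follows Reif [17]. The equality case of the identity in Lemma 9 is the classical side-length condition for a quadrilateral to have an excircle, known from Urquhart's theorem.

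### 1.2 Notations

**Basic notations.** The notation $\tilde O$ hides factors polylogarithmic in $n$. We use the real RAM with exact roots of constant-degree polynomials, which include square roots.

**Paths.** For a set $L$ of lines or segments, $d_L$ denotes distance in $\mathcal A(L)$. The maximal straight pieces of a path are its *links*, and consecutive links meet at a *turn*. We write $\pi[x,y]$ for the part of a path $\pi$ between $x$ and $y$.

**General position.** Until Appendix A, we assume that no two supporting lines are parallel, no three are concurrent, and no four are tangent to one circle. We also assume that no endpoint lies on another segment.

The first fact below follows from the triangle inequality, and the second from the Jordan curve theorem.

**Fact 1.** *A shortest path in $\mathcal A(L)$ meets each element of $L$ in a connected set. In particular, if a line of $L$ bounds a closed halfplane containing both ends of the path, then the path stays in that halfplane.*

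**Fact 2.** *Let $a,b,c,e$ lie in this cyclic order on the boundary of a convex region, with coincidences allowed. Inside the region, every path from $a$ to $c$ meets every path from $b$ to $e$.*

## 2 The Main Algorithm

A *cell* is a closed convex polygon $\Delta$ that contains no site and whose sides lie on segments of $S$. Let $k_\Delta$ be the number of segments meeting $\Delta$, and let $L$ be the set of their supporting lines. Since $\Delta$ contains no endpoint, $\mathcal A(L)$ and $\mathcal A(S)$ agree inside $\Delta$. By Fact 1, a shortest path of $\mathcal A(L)$ between two points of $\Delta$ stays in $\Delta$. Thus $d_L$ is the distance within the cell. The at most $2k_\Delta$ vertices on $\partial\Delta$ are the *terminals* of $\Delta$.

**Lemma 3.** *In $\tilde O(n^{3/2})$ expected time we can compute interior-disjoint cells, and a set $E$ of edges of $\mathcal A(S)$ avoiding their interiors, with the following properties. Every edge of $\mathcal A(S)$ lies in a cell or belongs to $E$. Every cell has $k_\Delta\le\sqrt n$. Finally, $|E|+\sum_\Delta k_\Delta=\tilde O(n^{3/2})$.*

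**Lemma 4.** *A cell with $k$ lines can be preprocessed in $\tilde O(k^{5/3})$ time so that the distance within the cell between any two terminals can be computed in $\tilde O(k^{2/3})$ time.*

The framework is shown in Algorithm 1. The sites are regarded as vertices of $\mathcal A(S)$.

> **Algorithm 1.** SSSP$(S,s)$
> 1. Compute the cells and the set $E$ of Lemma 3.
> 2. Preprocess each cell by Lemma 4.
> 3. Let $H$ consist of $E$ and, for each cell, an implicit clique on its terminals, weighted by distance within the cell.
> 4. Run Dijkstra's algorithm on $H$ from $s$, obtaining clique weights by queries.

Every edge of $H$ represents a path in $\mathcal A(S)$. Conversely, cut a shortest path between two sites at the vertices of $H$. All other vertices are interior to cells, so each piece either belongs to $E$ or joins two terminals within one cell. Hence $H$ preserves the distances between sites. It remains to prove the two lemmas and implement line 4.

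### 2.1 Constructing the Cells

We prove Lemma 3. Order the segments randomly. In round $i=0,\dots,\lceil\log n\rceil$, let $R_i$ consist of the first $r=\min\{2^i,n\}$ segments. For a face $f$ of $\mathcal A(R_i)$, let $|f|$ be its number of edges, and let $k(f)$ be the number of segments of $S$ meeting its closure.

Call $f$ *active* if its closure contains a site or $k(f)>\sqrt n$. An inactive face is bounded and has no reflex corner, so its closure is a cell. We output the inactive faces that lie in an active face of the preceding round. The set $E$ consists of the edges bounding active faces in the last round. Only the size and time bounds need proof.

A face bounded by $j$ segments has $\tilde O(j)$ edges, and the faces touching one segment of $R_i$ have $\tilde O(r)$ edges in total [18, Chapter 5]. Charging each face to the segments bounding it gives
$$\sum_f|f|^2=\tilde O(r^2).$$
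With high probability, every trapezoid in the vertical decomposition of $\mathcal A(R_i)$ meets $O((n/r)\log n)$ segments of $S$ [3]. By a Chernoff bound, $O(\log n)$ of these belong to $R_{i+1}$. In particular, $k(f)=O(|f|(n/r)\log n)$.

The sites touch $O(n)$ faces, which have $\tilde O(r\sqrt n)$ edges in total by the Cauchy–Schwarz inequality. Every other active face has $|f|=\Omega(r/(\sqrt n\log n))$, so these faces also have $\tilde O(r\sqrt n)$ edges in total. This bounds $|E|$.

We maintain the $\tilde O(r\sqrt n)$ trapezoids of the active faces, each with the list of segments meeting it. To pass to the next round, we subdivide each trapezoid by its $O(\log n)$ newly sampled segments and distribute its list by brute force. We then merge the pieces across vertical walls into the new trapezoids and faces. A round takes $\tilde O(r\sqrt n\cdot n/r)=\tilde O(n^{3/2})$ time, which also bounds the sum of $k_\Delta$ over the cells it produces. If the time bound is exceeded, we restart. □

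### 2.2 Distance Queries in a Cell

We now prove Lemma 4. An *oriented line* is a line with a designated positive side. The following lemma is proved in Section 3.

**Lemma 5.** *Let $T$ be a set of oriented lines whose normals lie in an open half-circle. We can preprocess $T$ in $\tilde O(|T|)$ time for the following queries. A query gives a set $X$ of further lines and two vertices $s,t$ of $\mathcal A(T\cup X)$, such that every line of $T$ has $s$ strictly on its negative side and $t$ strictly on its positive side. The distance $d_{T\cup X}(s,t)$ is returned in $\tilde O(|X|)$ time. If $T=\emptyset$, a shortest path is returned as well.*

Fix a cell $\Delta$ with a set $L$ of $k$ lines. Write $d=d_L$ and $m=\lceil k^{2/3}\rceil$. The *ends* of a line $\ell\in L$ are the endpoints of $\ell\cap\Delta$. Fact 1 has the following consequence.

(∗) If a point $z\in\ell\cap\Delta$ is not on a shortest path $\gamma$, then $z$ can be joined along $\ell$ to one of its ends without meeting $\gamma$.

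We first treat queries with one terminal fixed.

**Lemma 6.** *Given a terminal $p$, after $\tilde O(k^2/m)$ preprocessing time we can compute $d(p,t)$ for any terminal $t$ in $\tilde O(m)$ time.*

*Proof.* List the terminals along $\partial\Delta$ as $p=t_0,t_1,\dots,t_N=p$. We compute shortest paths $\gamma_i$ from $p$ to $t_i$ for certain indices $i$, beginning with the trivial paths $\gamma_0$ and $\gamma_N$. We keep them *consistent*, meaning that any two intersect in a common prefix.

The computed indices divide $[0,N]$ into intervals. For an interval $[i,j]$, let $A$ be the boundary arc from $t_i$ to $t_j$. Let $x$ be the last common point of $\gamma_i$ and $\gamma_j$, and put $C=\gamma_i[x,t_i]\cup\gamma_j[x,t_j]$. Call a line *one-sided* if $x$ and $A$ lie strictly on the same side of it. Let $Y$ be the set of one-sided lines meeting $C$. Such a line cannot cross $C$, so it contains a link of $C$. We can thus find $x$ and $Y$ by scanning the two paths.

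*Paths to terminals in $A$.* By Fact 2, a shortest path from $p$ to a terminal $t\in A$ meets $C$. Let $y$ be its last point on $C$. Replace its part up to $y$ by a prefix of $\gamma_i$ or $\gamma_j$. The result is a shortest path $\gamma$ through $x$.

We claim that $\gamma$ is consistent with every computed path $\gamma_g$. Otherwise they meet at a point $z$ after $y$. The path $\gamma[z,t]\cup\gamma_g[z,t_g]$ meets $C$ by Fact 2, and it can do so only on $\gamma_g[z,t_g]$. Consistency then gives $z\in\gamma_i\cup\gamma_j$. Since $d(p,z)>d(p,x)$, we get $z\in C$, contrary to the choice of $y$.

Next, every one-sided line $\ell$ meeting $\gamma[x,t]$ belongs to $Y$. If it did not, it would meet $\gamma$ after $y$. We could then walk from $t$ back along $\gamma$, and along $\ell$ to a boundary point outside $A$, without meeting $C$. This contradicts Fact 2.

Let $T$ be the set of lines strictly separating $x$ from $A$. Let $X$ consist of $Y$ and the lines meeting $A\cup\{x\}$. We have shown that
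$$d(p,t)=d(p,x)+d_{T\cup X}(x,t),\qquad |X|=O(j-i+|Y|).\tag{1}$$

*Each line belongs to $Y$ for at most two intervals.* Let $\ell\in Y$ for $[i,j]$. By Fact 1, $\ell$ misses the common prefix of $\gamma_i$ and $\gamma_j$, so $p$ and $A$ are on the same side of $\ell$. Hence both ends of $\ell$ lie between $t_0$ and $t_i$, or both lie between $t_j$ and $t_N$. By symmetry, it suffices to show that in the first case $\ell$ is not in $Y$ for any later interval.

Suppose $\gamma_j$ meets $\ell$ at $z$. Then $z\notin\gamma_i$. By (∗), we can extend $\gamma_j[z,t_j]$ to a path from an end of $\ell$ to $t_j$ that avoids $\gamma_i$, contradicting Fact 2. So $\gamma_j$ misses $\ell$.

Now suppose a computed path $\gamma_g$ with $g>j$ meets $\ell$ at $z$. By Fact 2, $\gamma_j$ meets the path that follows $\ell$ from an end to $z$ and then follows $\gamma_g$ to $t_g$. It must do so on $\gamma_g[z,t_g]$, and consistency gives $z\in\gamma_j$, a contradiction. This proves the claim.

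*The data structure.* We bisect an interval whenever $j-i\ge2$ and $\max\{j-i,|Y|\}>m$. To do so, we compute a shortest path to its middle terminal by Lemma 5 with $T=\emptyset$, and reroute it at $y$ as above. A line meets $\gamma_i$ in a link, at an endpoint, at one crossing, or not at all, and a crossing can be located by binary search. The same holds for $\gamma_j$. Hence finding $y$, and the whole bisection, take $\tilde O(k)$ time.

The recursion has depth $O(\log k)$. By the claim, $O(k/m)$ intervals are bisected at each depth. For each final interval with $j-i\ge2$, we store $d(p,x)$ and $X$, and preprocess $T$ by Lemma 5. This takes $\tilde O(k^2/m)$ time in total. A query either asks for a computed index or is answered by (1). □

For general queries, choose every $m$-th terminal as a *landmark* and apply Lemma 6 to each landmark. The landmarks divide $\partial\Delta$ into $O(k/m)$ closed arcs. For every pair $I,J$ of these arcs, preprocess the set $T$ of lines strictly separating $I$ from $J$. Also store the set $X$ of the $O(m)$ lines meeting $I\cup J$. The total time is $\tilde O(k^3/m^2)=\tilde O(k^{5/3})$.

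Consider terminals $u\in I$ and $w\in J$. Let $I$ run from $p$ to $p'$ and $J$ from $q$ to $q'$, so that the cyclic order is $p,u,p',q,w,q'$. We claim that $d(u,w)$ is the minimum of
$$d_{T\cup X}(u,w),\qquad d(u,q)+d(p',w)-d(p',q),\qquad d(u,q')+d(p,w)-d(p,q').\tag{2}$$
If $I=J$, we take the order to be $p,u,w,q'$ and omit the middle term. Each term can be evaluated in $\tilde O(m)$ time by Lemmas 5 and 6.

The first term is at least $d(u,w)$. So is the second, because shortest paths from $u$ to $q$ and from $p'$ to $w$ meet, and can be reconnected at a common point. The third is symmetric.

For the converse, let $\pi$ be a shortest path from $u$ to $w$. If it uses only lines of $T\cup X$, the first term equals $d(u,w)$. Otherwise it uses a line $\ell$ that has $I\cup J$ strictly on one side. Both ends of $\ell$ then lie in one of the open arcs between $I$ and $J$, say the one from $p'$ to $q$.

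Let $\gamma$ be a shortest path from $p'$ to $q$. If $\gamma$ avoided $\pi$, then by (∗) we could join $u$ to an end of $\ell$ while avoiding $\gamma$, contradicting Fact 2. So $\gamma$ meets $\pi$. Reconnecting them gives $d(u,q)+d(p',w)\le d(u,w)+d(p',q)$, so the second term equals $d(u,w)$. The other arc gives the third term. This proves Lemma 4. □

### 2.3 Putting Everything Together

We use the Monge heaps of Fakcharoenphol and Rao [10]. Their subrow-minimum queries are answered by the structure of Kaplan, Mozes, Nussbaum and Sharir [13], which reads only a near-linear number of matrix entries.

**Fact 7** ([10, 13]). *Let a nonnegatively weighted graph consist of $N_0$ explicit edges and cliques on cyclically ordered vertex sets of sizes $N_1,N_2,\dots$. Suppose that in each clique $w(a,c)+w(b,e)\ge w(a,e)+w(b,c)$ whenever $a,b,c,e$ are in cyclic order. If a weight of the $i$-th clique can be read in $q_i\ge1$ time, then a shortest-path tree can be computed in $\tilde O(N_0+\sum_iN_iq_i)$ time.*

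**Theorem 8.** *Given $n$ segments in the plane and $O(n)$ sites on them, the exact distances along the segments from one site to all the others can be computed in $\tilde O(n^{11/6})$ expected time. A shortest path to any specified site can be reported within the same bound.*

*Proof.* The cliques of $H$ satisfy the inequality in Fact 7, by Fact 2. By Lemmas 3 and 4, Algorithm 1 takes expected time
$$\tilde O\Big(n^{3/2}+\sum_\Delta k_\Delta^{5/3}\Big)\le\tilde O\Big(n^{3/2}+n^{1/3}\sum_\Delta k_\Delta\Big)=\tilde O(n^{11/6}).$$
By Fact 1, a shortest path visits $O(n)$ vertices of $\mathcal A(S)$, so it uses $O(n)$ edges of $H$. Each clique edge can be expanded in $\tilde O(\sqrt n)$ time by Lemma 5 with $T=\emptyset$. □

## 3 The Two-Point Algorithm

This section proves Lemma 5. Throughout, $s$ and $t$ are the query vertices and $\pi$ is a shortest path from $s$ to $t$ in $\mathcal A(T\cup X)$. We may assume that no line contains both $s$ and $t$.

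An oriented line $\ell$ has a unit normal $\nu_\ell$ and a signed distance function $\delta_\ell(x)=\nu_\ell\cdot x+c_\ell$. For $Z=(\kappa,z)\in\mathbb R\times\mathbb R^2$, define
$$\varphi_\ell(Z)=\nu_\ell\cdot z+\kappa c_\ell .$$
We say that $Z$ *satisfies* $\ell$ if $\varphi_\ell(Z)\ge1$, and is *tight* on $\ell$ if equality holds.

For $\kappa\ne0$, the point $Z$ represents the circle with center $z/\kappa$ and radius $1/|\kappa|$. It satisfies $\ell$ when this circle lies on the side of $\ell$ given by the sign of $\kappa$, and tightness means tangency. By general position, no point is tight on four lines, and no point with $\kappa=0$ is tight on three.

Let two oriented lines $a,b$ cross at $v$, and let $V$ be the vector with $\nu_a\cdot V=\nu_b\cdot V=1$. The points tight on both lines are $Z_{ab}(\kappa)=(\kappa,V+\kappa v)$. For any oriented line $e$,
$$\varphi_e(Z_{ab}(\kappa))=\nu_e\cdot V+\kappa\,\delta_e(v).\tag{3}$$
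Moreover, $\nu_e\cdot V\ge1$ if and only if $\nu_e$ lies on $\operatorname{arc}(a,b)$, the shorter closed arc of the unit circle between $\nu_a$ and $\nu_b$.

### 3.1 Turns of a Shortest Path

Let $v$ be a turn of $\pi$ from a link on $a$ to a link on $b$. Every other line meeting $\pi$ does so entirely before $v$ or entirely after $v$. Call it *earlier* or *later* accordingly. Orient $a$ and the earlier lines so that $t$ is on the positive side. Orient $b$ and the later lines so that $s$ is on the negative side. Put
$$\kappa_v(e)=\frac{1-\nu_e\cdot V}{\delta_e(v)}.$$
By (3), $Z_{ab}(\kappa)$ satisfies an earlier line $e$ exactly when $\kappa\ge\kappa_v(e)$. It satisfies a later line $e'$ exactly when $\kappa\le\kappa_v(e')$.

**Lemma 9.** *Every turn $v$ has the following properties.*

**(1)** *$\kappa_v(e)\le\kappa_v(e')$ for every earlier line $e$ and every later line $e'$. Hence some point $Z_{ab}(\kappa)$ satisfies all lines meeting $\pi$.*

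**(2)** *If $b$ strictly separates $s$ from $t$, then the minimum of $\kappa_v$ over the later lines is attained by a line meeting the link on $b$.*

*Proof.* Let $x$ be the last point of $\pi$ on $e$, and let $x'$ be its first point on $e'$. We prove (1), for all turns, by induction on the number of turns strictly between $x$ and $x'$.

*Reduction.* Suppose $a$ strictly separates $s$ from $t$, and $x$ precedes the turn $v^-$ at which the link on $a$ begins. Let $c$ be the line of the preceding link. The lines $e,c,a,b$ receive the same orientations at $v^-$ as at $v$. By induction, applied to $e$ and $b$ at $v^-$, the point tight on $c,a,b$ satisfies $e$. This point is $Z_{ab}(\kappa_v(c))$, so
$$\kappa_v(e)\le\kappa_v(c).$$
Induction also gives $\kappa_v(c)\le\kappa_v(e')$, and we are done. The symmetric reduction applies to $b$ and $x'$. Once (1) is established, the symmetric form of the displayed inequality proves (2).

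*The remaining case.* Now either $x$ lies on the link on $a$, or $a$ does not separate $s$ from $t$. In both cases $\pi[x,v]$ lies in the wedge $W=\{\delta_a\ge0,\ \delta_b\le0\}$ spanned by the two links at $v$. Likewise, $\pi[v,x']\subset W$. We also have $\delta_e(x')>0$ and $\delta_{e'}(x)<0$, so $x$ and $x'$ lie on different rays from $v$.

Both subpaths lie in the convex region $W\cap\{\delta_e\ge0,\ \delta_{e'}\le0\}$. They are disjoint except at $v$, and they start along its boundary and end on its boundary. By Fact 2, the ray $vx$ is closer in angle to the link on $a$ than the ray $vx'$ is.

Put $h=\delta_e(v)>0$ and $h'=-\delta_{e'}(v)>0$. The inequality $\kappa_v(e)\le\kappa_v(e')$ is equivalent to $\bar\nu\cdot V\ge1$, where $\bar\nu=(h'\nu_e+h\nu_{e'})/(h+h')$. Since $|\bar\nu|\le1$, this says that $\bar\nu$ lies in the convex hull of $\operatorname{arc}(a,b)$.

Orient the lines $vx$ and $vx'$ so that the first has $x'$ on its positive side and the second has $x$ on its negative side. By the angular order just proved, their normals lie on $\operatorname{arc}(a,b)$. So it suffices to prove the inequality with these two lines in place of $a$ and $b$.

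Take $v$ as the origin. After a rotation and possibly a reflection, their normals are $(\cos\theta,-\sin\theta)$ and $(\cos\theta,\sin\theta)$ with $0<\theta<90^\circ$, and
$$x=-\lambda(\sin\theta,\cos\theta),\qquad x'=\mu(\sin\theta,-\cos\theta),\qquad\lambda,\mu>0.$$
Write $\nu_e=(\cos\psi,\sin\psi)$ and $\nu_{e'}=(\cos\psi',-\sin\psi')$. Then $h=\lambda\sin(\psi+\theta)$ and $h'=\mu\sin(\psi'+\theta)$, so we may take $\psi,\psi'\in(-\theta,180^\circ-\theta)$. Furthermore,
$$\delta_e(x')=h-\mu\sin(\psi-\theta)>0,\qquad-\delta_{e'}(x)=h'-\lambda\sin(\psi'-\theta)>0.\tag{4}$$

Suppose the desired inequality fails, that is,
$$Q:=h(\cos\theta-\cos\psi')+h'(\cos\theta-\cos\psi)>0.$$
Then $\psi$ or $\psi'$ exceeds $\theta$, so $\sigma:=\psi+\psi'>0$. If $\sigma\ge180^\circ$, both exceed $\theta$. In that case (4) gives
$$0<\sin(\psi+\theta)\sin(\psi'+\theta)-\sin(\psi-\theta)\sin(\psi'-\theta)=\sin\sigma\,\sin2\theta,$$
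which is false. Hence $0<\sigma<180^\circ$.

The route from $x$ along $e$ to $e\cap e'$, and then along $e'$ to $x'$, has length $D=(\delta_e(x')-\delta_{e'}(x))/\sin\sigma$. Substitute (4), and apply the identity
$$\sin\alpha-\sin\beta-\sin(\alpha+\beta)=-4\cos\tfrac\alpha2\,\sin\tfrac\beta2\,\cos\tfrac{\alpha+\beta}2$$
with $(\alpha,\beta)=(\psi+\theta,\psi'-\theta)$ and with $(\alpha,\beta)=(\psi'+\theta,\psi-\theta)$. This yields
$$D-\lambda-\mu=\frac{-Q}{2\sin\frac\sigma2\,\sin\frac{\psi+\theta}2\,\sin\frac{\psi'+\theta}2}<0.$$
But $\pi[x,x']$ has length at least $\lambda+\mu$. This contradicts the optimality of $\pi$. □

### 3.2 The Ridge

Let $M$ be the set of lines of $T\cup X$ that strictly separate $s$ from $t$ or pass through one of them. Orient them so that $\delta_\ell(s)\le0\le\delta_\ell(t)$. Then $T\subseteq M$, and every normal has positive inner product with $t-s$. Every line of $M$ meets $\pi$, and Lemma 9 gives it this same orientation at every turn.

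Let $P(M)\subset\mathbb R^3$ be the convex polyhedron of points satisfying all lines of $M$, and define $P(T)$ likewise. An edge of either polyhedron is tight on two lines $a,b$. Its *pivot* is $a\cap b$, and its *arc* is $\operatorname{arc}(a,b)$.

The edges of each polyhedron form a tree. Indeed, by (3), exactly one edge meets the plane $\kappa=0$, namely that of the two extreme normals. Call it the *root*. At a vertex, let the three tight lines be $a,b,c$ in angular order. Equation (3) shows that the edge $(a,c)$ leads toward $\kappa=0$, whereas $(a,b)$ and $(b,c)$ lead away from it. We regard the latter two as children of the first. Thus, on each side of the root, the arcs of two children split the arc of their parent. Geometrically, the tree consists of the medial axes of the intersection of the positive halfplanes and the intersection of the negative halfplanes.

Adjacent edges share a line. A path of edges therefore defines a *walk* in the arrangement, obtained by joining consecutive pivots. The *depth* of an edge is the length of the walk from the root to that edge.

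By (3), the two lines through $s$ define an edge of $P(M)$ on which $\kappa\to-\infty$. The two lines through $t$ define one on which $\kappa\to+\infty$. The tree path between these two edges is the *ridge*. It contains exactly one point $R(\kappa)$ for each $\kappa$.

We use two standard tools. The Dobkin–Kirkpatrick hierarchy [5] of an intersection of $j$ halfspaces in $\mathbb R^3$ is built in $O(j\log j)$ time and intersects a query line with it in $O(\log j)$ time. Parametric search [16] finds the threshold of a monotone predicate of a real parameter in $O(\tau^2)$ time, provided that the predicate is evaluated in time $\tau$ by testing signs of constant-degree polynomials in the parameter.

**Lemma 10.** *The ridge has the following properties.*

**(1)** *Every edge of $P(M)$ whose pivot lies on $\pi$ belongs to the ridge.*

**(2)** *For any oriented line $e$, the set $\{\kappa>0:\varphi_e(R(\kappa))\le1\}$ is an interval, and likewise for $\kappa<0$. Given hierarchies for $P(T)$ and $P(M\setminus T)$, the endpoints of these intervals and the ridge edges containing them can be found in $\tilde O(1)$ time.*

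*Proof.* By symmetry we consider only $\kappa>0$.

For (1), let the edge have pivot $v\in\pi$ and contain a point with $\kappa>0$. Each line $\ell$ through $t$ has $\delta_\ell(v)\le0$, so (3) gives $\nu_\ell\cdot V\ge1$. The arc of the edge thus contains the arc of the edge defined by $t$. Hence it is that edge or one of its ancestors.

For (2), suppose $\varphi_e(R(\kappa))>1$, and let $(a,b)$ be a ridge edge containing $R(\kappa)$, with pivot $v$. There are two cases.

- If $\nu_e\in\operatorname{arc}(a,b)$, write $\nu_e=\alpha\nu_a+\beta\nu_b$ with $\alpha,\beta\ge0$. Then $\varphi_e(R(\kappa'))\ge\nu_e\cdot V+\kappa'\delta_e(v)$ for every $\kappa'$. The right side is at least 1 at $\kappa'=0$ and exceeds 1 at $\kappa'=\kappa$. So $\varphi_e(R(\kappa'))>1$ throughout $(0,\kappa]$.
- If $\nu_e\notin\operatorname{arc}(a,b)$, then (3) gives $\delta_e(v)>0$, so $\varphi_e$ increases along the edge. The arcs of later edges are smaller, so the argument repeats. Hence $\varphi_e(R(\kappa'))>1$ for all $\kappa'\ge\kappa$.

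Since the arcs are nested, the first case holds on an initial interval of $(0,\infty)$ and the second on a final interval. The required set lies between them. Parametric search finds both thresholds once we can evaluate $R(\kappa)$.

Let $u$ be the sum of the normals of the two lines through $t$. Its direction is interior to the arc of every ridge edge that contains a point with $\kappa>0$. Hence $R(\kappa)$ is the unique minimizer of $u\cdot z$ on the slice of $P(M)$ at $\kappa$. With $t-s$ drawn upward, this slice is the region above a convex piecewise linear function. One line query in each hierarchy evaluates the function and its slope. An inner parametric search thus finds $R(\kappa)$ and its tight lines in $\tilde O(1)$ time. □

**Lemma 11.** *Let $\rho,\rho'$ be edges of $P(M)$ tight on a line $b$. Suppose their pivots $y,y'$ lie in this order on a link of $\pi$ on $b$. Then $\rho,\rho'$ occur in this order on the ridge, and the walk between them is the segment $yy'$.*

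*Proof.* Let $\xi$ be the unit direction of the link, and let $F$ be the facet of $P(M)$ tight on $b$. For $x\in b$, define $\tau_x(Z)=\xi\cdot(z-\kappa x)$. If a line $e\in M$ crosses $b$ at $x$, then on $F$ we have
$$\varphi_e=\nu_e\cdot\nu_b+(\nu_e\cdot\xi)\,\tau_x.$$
When $x$ is on the link, $\pi$ moves toward the positive side of $e$ there, so $\nu_e\cdot\xi>0$. Thus $\rho$ minimizes $\tau_y$ on $F$, and $\rho'$ minimizes $\tau_{y'}$.

Now move $x=y+\lambda\xi$ from $y$ to $y'$. Since $\tau_x=\tau_y-\lambda\kappa$, its minimizer traces a boundary chain of the convex polygon $F$ from $\rho$ to $\rho'$, with $\kappa$ increasing. An edge on which $\tau_x$ is constant has pivot $x$. Hence the pivots of this chain advance monotonically along $yy'$. By Lemma 10(1), the chain is part of the ridge. □

### 3.3 Putting Everything Together

In preprocessing, we compute $P(T)$, its hierarchy, and the depths of its edges. We also compute the convex polygons $C^+$ and $C^-$, which are the intersections of the positive and of the negative halfplanes of $T$. All this takes $\tilde O(|T|)$ time.

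For a query, let $B=X\setminus M$. Each line of $B$ has $s$ and $t$ strictly on the same side. Let $K$ be the closed face of $\mathcal A(B)$ containing both points. By Fact 1, $\pi\subset K$, so every link on a line of $B$ lies on $\partial K$. Algorithm 2 builds a small graph $G$ that preserves the distance from $s$ to $t$.

> **Algorithm 2.** TwoPoint$(X,s,t)$
> 1. Compute $K$ and the hierarchy of $P(M\setminus T)$.
> 2. *Mark* the root and the two end edges of the ridge. For each $e\in X$, in both orientations, mark the ridge edges containing an endpoint of an interval from Lemma 10(2).
> 3. *Select* the lines of $M\setminus T$ and the lines of all marked edges.
> 4. Find each pair of sides of $K$ crossed by a common line that supports a side of $C^+$ or $C^-$. For all orientations of the lines $\ell,\omega$ of that pair, intersect the line $Z_{\ell\omega}(\cdot)$ with $P(T)$. Select the lines of $T$ tight at the ends of the intersection.
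> 5. The vertices of $G$ are the vertices of $K$, the pivots of marked edges, and the points where selected lines meet $\partial K$. Join vertices that are consecutive along a line of $T\cup X$.
> 6. For consecutive marked edges of the ridge with no common line, join their pivots by a *shortcut*, weighted by the length of the walk between them.
> 7. Return the distance from $s$ to $t$ in $G$.

**Lemma 12.** *Algorithm 2 takes $\tilde O(|X|)$ time and returns $d_{T\cup X}(s,t)$.*

*Proof.* For the time bound, only lines 4 and 6 need explanation.

In line 4, consider a vertex of $K$. The sides of $C^+$ whose lines have this vertex on their negative side form a contiguous run, which binary search finds. The same holds for the point at infinity of an unbounded side of $K$. Cutting at the ends of all these runs divides the sides of $C^+$ into $O(|X|)$ groups. All lines in a group cross the same sides of $K$, so it suffices to test one of them. We treat $C^-$ symmetrically. Hence there are $O(|X|)$ pairs, and each is processed in $\tilde O(1)$ time.

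In line 6, we have marked both edges at every ridge vertex where a line of $M\setminus T$ starts or stops being tight. If two consecutive marked edges share no line, then no line of $M\setminus T$ is tight anywhere between them. The ridge between them therefore follows edges of $P(T)$, monotonically in $|\kappa|$ since the root is marked. The weight of the shortcut is thus a difference of two stored depths.

Every edge of $G$ represents a walk in the arrangement, so the returned value is at least $d_{T\cup X}(s,t)$. Also, the pivots of any two marked edges are joined in $G$ by a route no longer than the ridge walk between them. To show that $G$ contains a route no longer than $\pi$, we first prove a claim.

*Claim.* Suppose $\pi$ turns at $v$ from $\ell\in B$ to $b\in M$. Then $b$ is selected. Moreover, if a further link follows on a line of $M$, then some marked edge tight on $b$ has its pivot on the link on $b$.

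If the link on $b$ is the last one, then $b$ passes through $t$ and is selected in line 3. Otherwise $b$ strictly separates $s$ from $t$. Take the line $e$ given by Lemma 9(2), and let $Z=Z_{\ell b}(\kappa_v(e))$. By Lemma 9(1), $Z\in P(M)$. It is tight on exactly $\ell$, $b$ and $e$, and its coordinate $\kappa$ is nonzero.

- Suppose $e\in M$. Then $Z$ is interior to the edge $(b,e)$ of $P(M)$. The pivot of this edge lies on the link, so the edge belongs to the ridge. Since $\ell$ misses the pivot, (3) shows that $\varphi_\ell-1$ changes sign at $Z$. Hence the edge is marked in line 2, and $b$ is selected.
- Suppose $e\in B$. Then $e$ does not cross $\pi$, so it carries the next link. Thus $b$ crosses the sides of $K$ on $\ell$ and $e$. We may assume $b\in T$, as otherwise it is selected in line 3. The circle $Z$ is tangent to $b$ and lies in $C^+$ or $C^-$, so $b$ supports a side of that polygon. Line 4 therefore examines the pair $\ell,e$. The point $Z$ is an end of the intersection computed there, because $\varphi_b$ is not constant along $Z_{\ell e}(\cdot)$. Hence $b$ is selected.

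This proves the claim. Reversing $\pi$ gives the symmetric claim for turns from $M$ to $B$.

It follows that every turn involving a line of $B$ is a vertex of $G$. So $G$ contains all links on lines of $B$. Now consider a maximal sequence of links on lines of $M$. Its two ends are vertices of $G$, since $s$ and $t$ are the pivots of the end edges of the ridge. If the sequence has one link, $G$ contains that link.

Otherwise there is a marked edge tight on the line of its first link, with pivot $y$ on that link. This follows from the claim, or we take $y=s$ if the sequence starts at $s$. Similarly there is a marked edge with pivot $y'$ on its last link. By Lemma 9(1), every turn of the sequence is the pivot of an edge of $P(M)$. Applying Lemma 11 to each link shows that $\pi[y,y']$ is the ridge walk between the two marked edges. Hence $G$ has a route from $y$ to $y'$ that is no longer than $\pi[y,y']$. It also contains the straight pieces of the sequence before $y$ and after $y'$. □

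When $T=\emptyset$ there are no shortcuts, so a shortest path in $G$ is an explicit path in the arrangement. This completes the proof of Lemma 5.

## Appendix A: Degenerate Inputs

**The two-point algorithm.** Lemma 5 holds for arbitrary distinct lines, provided that each of $s,t$ lies on exactly two of them. Perturb the lines symbolically into general position [6], using the same perturbation in preprocessing and in queries. The vertices and edges of $G$ are determined by sign tests involving $O(1)$ lines at a time. So $G$ can be built within the same time bound, and it is the same graph for all sufficiently small perturbations.

As the perturbation vanishes, crossings of formerly parallel lines move to infinity, and all other crossings converge. Delete every edge of $G$ whose walk visits a crossing of the first kind, and give the remaining edges their limit lengths. To do this for shortcuts, each stored depth adds up the finite steps and counts the others.

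Every remaining edge represents a walk in the original arrangement. Conversely, an original shortest path can be followed in the perturbed arrangement, so the perturbed distance exceeds the original one by at most $o(1)$. The route in $G$ realizing the perturbed distance is therefore bounded and survives the deletion. Its limit length is at most the original distance.

**The main algorithm.** Apart from Lemma 5, Section 2 requires only that no two segments overlap, no three share a point, and no endpoint lies on another segment. First merge intersecting collinear segments. Then extend each segment by $\eta$ at both ends and shift it by $\varepsilon$ along its unit normal, where $0<\varepsilon\ll\eta$ are infinitesimals. Each site moves with one of its segments, and the new endpoints become additional sites.

Two segments now meet if and only if they met before, and in that case they cross. Three segments that shared a point no longer do, because an equation $\nu\cdot V=1$ has at most two unit solutions $\nu$. The three requirements therefore hold.

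Since no direction has changed, every path length has the form $a+b\eta+c\varepsilon$. Such numbers can be added and compared in constant time. The constant terms of the computed distances are the distances in the original input, so Theorem 8 holds without any general position assumption.
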